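\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dv}{div}
\newcommand{\dx}{\mathfrak{d}}

\begin{document}

\title{\bf Rotating Traversable Wormholes Supported by a Non-Exotic
Perfect Fluid in $f(\mathcal{R},\mathcal{T}^{2})$ Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper proves that the model
$f(\mathcal{R},\mathcal{T}^{2})=\mathcal{R}+\chi\mathcal{T}^{2}$ has
asymptotically flat traversable wormholes whose only source is a
bounded body of perfect fluid obeying all the energy conditions. Such
solutions cannot be static and spherically symmetric, so we let them
rotate. For every $\chi<0$ and every equation of state $p=w\rho$ with
$1/3<w\leq1$, we construct wormholes in which a fluid torus holds open
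a throat between two vacuum ends of positive mass. They are globally
hyperbolic and causally geodesically complete, and they contain no
thin shell. Their size can be made arbitrarily large by taking $w$
close to $1/3$. The range of parameters is sharp: for $\chi\geq0$ or
$0\leq w\leq1/3$, no stationary fluid body violates the effective null
energy condition. Dust wormholes are obtained in a model with one more
term. The solutions satisfy the causality condition and the bound on
the adiabatic index, but we do not claim dynamical stability. The
proof deforms two copies of the extreme Kerr exterior by a fixed point
argument, and it also yields perfect fluid wormholes in general
relativity.
\end{abstract}

\section{Introduction}

General relativity (GR) relates the curvature of spacetime linearly to
the stress-energy tensor. This relation is well tested at ordinary
densities, but it may receive corrections in very dense matter.
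Katirci and Kavuk \cite{KK} modelled such corrections by letting the
gravitational Lagrangian depend on
$\mathcal{T}^{2}=\mathcal{T}_{\mu\nu}\mathcal{T}^{\mu\nu}$. The
resulting $f(\mathcal{R},\mathcal{T}^{2})$ theory is also called
energy-momentum squared gravity (EMSG). Roshan and Shojai \cite{RS}
and Board and Barrow \cite{BB} studied the cosmology of its quadratic
model. Akarsu et al \cite{Ak} stressed that models of this type are
equivalent to GR with an effective source.

A traversable wormhole (WH) is a passage between two asymptotic
regions that can be crossed in both directions. Morris and Thorne
\cite{MT} showed that its source in GR must violate the null energy
condition (NEC), and topological censorship \cite{FSW} extends this
conclusion to spacetimes without symmetry. The total violation can be
small \cite{VKD}. In EMSG it is the effective source that has to
violate the NEC, so the actual matter may be non-exotic. Isotropic
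pressure is a separate obstacle. Bronnikov et al \cite{BBS} proved that
no static spherical WH with two asymptotically flat ends has an
isotropic source, whatever energy conditions are violated.

Sharif and Gul \cite{SG} and Gul and Sharif \cite{GS} used Noether
symmetries to look for static spherical WHs in the quadratic model,
with dust and with $p=w\rho$. They examined the NEC graphically, and in
\cite{GS} also the sound speed and the adiabatic index. The effective
source of this model is again isotropic. By \cite{BBS}, therefore, none
of their solutions can have two asymptotically flat ends. Rosa et al
\cite{RGL} obtained static WHs whose matter obeys all the energy
conditions, and matched them to a Schwarzschild exterior. Their matter
is anisotropic and has no prescribed equation of state (EoS), since it
is computed point by point from a chosen metric. These works leave open
whether the perfect fluid considered in \cite{GS} can support an
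isolated WH at all.

Rotation offers a way around the no-go theorem. Rotating WH metrics go
back to Teo \cite{Teo}, and recent exact examples use anisotropic
stresses \cite{BDS}. Kleihaus and Kunz \cite{KlK} found numerically that
rotating phantom scalar WHs approach the extreme Kerr black hole, with
a decreasing violation of the NEC. Volkov \cite{Vol} found the same
limit for vacuum WHs with a singular ring. The throat of extreme Kerr
was described by Bardeen and Horowitz \cite{BH}. The idea of holding a
long near-extremal throat open with a little negative energy is that of
Maldacena et al \cite{MMP}, who used the Casimir energy of fermions in
a magnetic throat.

Our method uses the harmonic map form of the stationary equations
\cite{Car} and the maximum principle for such maps \cite{Wei}. Fixed
point arguments have been used to add matter to Kerr black holes
\cite{CS}. The recovery of the remaining field equations from the
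conservation law is familiar from the construction of rotating stars
\cite{AKR}.

In this paper we show that the fluid and the model of \cite{GS} do
admit asymptotically flat WHs once rotation is allowed, and we find the
exact range of parameters in which they do. We have not found in the
literature, in EMSG or in GR, a stationary WH with two asymptotically
flat ends that is supported by a single perfect fluid without thin
shells. Section \textbf{2} contains the field equations. In Section
\textbf{3} we solve them near two copies of the extreme Kerr exterior.
Section \textbf{4} describes the geometry and treats the dust and
non-dust cases, the main result being Theorem \ref{main}. Section
\textbf{5} checks the causality condition and the adiabatic index, and
Section \textbf{6} collects the conclusions.

\section{Basic Formalism of $f(\mathcal{R},\mathcal{T}^2)$ Theory}

We use units with $8\pi G=c=1$ and the action
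\begin{equation}
\mathcal{A}=\int\Big(\frac{f}{2}+L_{m}\Big)\sqrt{-g}\,d^4x,\qquad
f=\mathcal{R}+h(\mathcal{T}^{2}),
\end{equation}
where $h$ is smooth and $h(0)=0$. The matter is a perfect fluid,
$\mathcal{T}_{\mu\nu}=(\rho+p)\mathcal{U}_{\mu}\mathcal{U}_{\nu}
+pg_{\mu\nu}$, so that $\mathcal{T}^{2}=\rho^2+3p^2$. As in
\cite{BB,GS}, we take $L_m=p$ and omit its second metric variation. The
field equations are then
\[
G_{\mu\nu}=\mathcal{T}_{\mu\nu}+\tfrac12hg_{\mu\nu}-h'\Theta_{\mu\nu},
\qquad
\Theta_{\mu\nu}=-(\rho+p)(\rho+3p)\mathcal{U}_{\mu}\mathcal{U}_{\nu}.
\]
Writing $\sigma=\rho^{eff}+p^{eff}$ and $P=p^{eff}$, we have
\begin{align}
G_{\mu\nu}&=\sigma\,\mathcal{U}_{\mu}\mathcal{U}_{\nu}+Pg_{\mu\nu},
\label{EE}\\
\sigma&=(\rho+p)\big[1+(\rho+3p)h'\big],\qquad P=p+\tfrac12h.
\label{eff}
\end{align}
The effective NEC is $\sigma\geq0$. The actual matter obeys the null,
weak, strong and dominant energy conditions whenever
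$0\leq p\leq\rho$.

We consider the stationary axisymmetric metric
\begin{equation}\label{metric}
ds^2=-e^{2\nu}dt^2+X(d\phi-\omega\,dt)^2+e^{2\mu}(dy^2+d\theta^2).
\end{equation}
Its coefficients are functions on the strip
$\Pi=\{y\in\mathbb{R},\ 0\leq\theta\leq\pi\}$. The edges of $\Pi$ form
the axis, the spatial manifold is the cylinder
$\mathcal{C}=\mathbb{R}\times S^2$, and $y\to\pm\infty$ are the two
ends. The fluid has zero angular momentum,
$\mathcal{U}=e^{-\nu}(\partial_t+\omega\partial_\phi)$, so it is
carried around by frame dragging alone.

Let $\nabla$, $\dv$ and $\Delta$ be the flat operators on $\Pi$, and
let $\partial=\frac12(\partial_y-i\partial_\theta)$. Subscripts $x$,
$y$ and $\theta$ on functions denote derivatives. We put
\[
W=e^{\nu}\sqrt X,\qquad q=\mu+\tfrac12\ln X.
\]
The off-diagonal $t\phi$ equation says that there is a twist potential
$Y$ with
\begin{equation}\label{twist}
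\omega_y=\frac{WY_\theta}{X^2},\qquad
\omega_\theta=-\frac{WY_y}{X^2}.
\end{equation}
We regard $\Phi=(X,Y)$ as a map into the hyperbolic plane with metric
$(dX^2+dY^2)/X^2$. Thus $|\Phi_y|^2=(X_y^2+Y_y^2)/X^2$ and
$|\nabla\Phi|^2=|\Phi_y|^2+|\Phi_\theta|^2$. Equation (\ref{EE}) takes
the standard form \cite{Car}
\begin{align}
&\Delta W=2Pe^{2\mu}W,\label{eW}\\
&W^{-1}\dv(W\nabla\ln X)+X^{-2}|\nabla Y|^2=-(\sigma-2P)e^{2\mu},
\label{eX}\\
&\dv(WX^{-2}\nabla Y)=0,\label{eY}\\
&\Delta q+\tfrac14|\nabla\Phi|^2=-(\sigma-P)e^{2\mu},\label{eq}\\
&E:=\partial^2W-2\,\partial q\,\partial W
+\frac W2\,\frac{(\partial X)^2+(\partial Y)^2}{X^2}=0.\label{eE}
\end{align}
In the orthonormal frame of the fluid, Eqs.(\ref{eW}), (\ref{eX}) and
(\ref{eq}) are the components
$\mathcal{R}_{\hat t\hat t}-\mathcal{R}_{\hat\phi\hat\phi}$,
$\mathcal{R}_{\hat\phi\hat\phi}$ and $G_{\hat t\hat t}$. Equation
(\ref{eY}) is the integrability condition of (\ref{twist}), and
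(\ref{eE}) is the trace-free part of the $(y,\theta)$ block. The Euler
equation is
\begin{equation}\label{euler}
\nabla P=-\sigma\nabla\nu.
\end{equation}

It is convenient to remove the behavior at the axis by writing
\[
W=e^{b}W_0,\quad W_0=\cosh y\sin\theta,\quad X=e^{u}\sin^2\theta,\quad
\mu=\kappa+\tfrac12u.
\]
Then $\nu=\ln\cosh y+b-u/2$ and $q=\kappa+u+\ln\sin\theta$. There is no
conical singularity if $\kappa=0$ on the axis. Given Eq.(\ref{eX}),
Eq.(\ref{eq}) is equivalent to
\begin{align}
\Delta\kappa&=Q(u,Y)+\nabla b\cdot\nabla u+2\cot\theta\,b_\theta
-Pe^{2\mu},\label{ek}\\
Q(u,Y)&=-1+\tanh y\,u_y-\tfrac14|\nabla u|^2
+\tfrac34X^{-2}|\nabla Y|^2.\nonumber
\end{align}

\section{Harmonic Map Approach}

We first solve Eq.(\ref{EE}) for a general effective fluid with
$\sigma<0$. Masses and angular momenta are expressed as lengths and
areas, and the unit of length is chosen to make the angular momentum
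equal to one.

\begin{theorem}\label{exist}
Let $0<\delta\leq1/16$ and $\Lambda\geq1$. There is $m_0>0$, depending
only on $\delta$ and $\Lambda$, with the following property. For every
smooth function $s$ on $[0,2\delta]$ with
$\Lambda^{-1}\leq s\leq\Lambda$, and every $m\in(0,m_0]$,
Eq.(\ref{EE}) has a solution of the form (\ref{metric}) on
$\mathbb{R}\times\mathcal{C}$ such that:
\begin{enumerate}
\item[(i)] The fluid fills a solid torus, with vacuum outside. Inside,
\begin{equation}\label{fluid}
\sigma=-m\,s(\psi),\qquad P=-m\int_0^\psi s,
\end{equation}
where $\psi=\mathrm{const}-\nu$ lies in $(0,2\delta)$ and vanishes on
the surface.
\item[(ii)] The metric is $C^{1,1}$, and it is smooth away from the
surface of the torus.
\item[(iii)] The sphere $y=0$ is a minimal surface of area
$8\pi(1+O(m))$, and it flares out.
\item[(iv)] Both ends are asymptotically flat. Each has angular
momentum of magnitude one and mass $M=1+O(m)$.
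\item[(v)] The spacetime is globally hyperbolic and causally
geodesically complete. Every point can send signals to both ends and
receive signals from both.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are proved in this section, and the others in
Section \textbf{4.1}. Unless stated otherwise, $C$ and the constants in
$O(\cdot)$ depend only on $\delta$ and $\Lambda$.

\subsection{Approximate Solution}

Put $r=1+x$, $\Sigma=r^2+\cos^2\theta$ and
$D=(r^2+1)^2-x^2\sin^2\theta$. The extreme Kerr exterior of unit mass
is given by \cite{Dain}
\begin{align}
X_K&=\frac{D\sin^2\theta}{\Sigma},\qquad
Y_K=2\cos^3\theta-6\cos\theta-\frac{2\cos\theta\sin^4\theta}{\Sigma},
\nonumber\\
u_K&=\ln\frac D\Sigma,\qquad \kappa_K=\ln\Sigma-\tfrac12\ln D.
\label{kerr}
\end{align}
It solves the vacuum equations with $y=\ln x$ and $W=x\sin\theta$. In
particular, it solves (\ref{ek}) with $\tanh y$ replaced by $1$ and
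$b=P=0$. Let $\xi=x/r$ and $\dx=x\partial_x=\xi(1-\xi)\partial_\xi$. By
inspection, the functions
\begin{equation}\label{smooth}
u_K-2\ln r,\qquad r^2\kappa_K,\qquad
\frac{r^2\,\partial_\theta Y_K}{X_K\sin\theta},\qquad
\frac{r^4\,\dx Y_K}{\xi X_K\sin^2\theta}
\end{equation}
are smooth in $(\xi,\cos\theta)\in[0,1]\times[-1,1]$.

For a small parameter $\epsilon>0$ we now substitute
\begin{equation}
x=\epsilon\cosh y
\end{equation}
in (\ref{kerr}), and call the resulting functions
$X_0,Y_0,u_0,\kappa_0$. They are even in $y$. They describe two extreme
Kerr exteriors joined by a throat that extends over
$|y|\lesssim\ln(1/\epsilon)$. Define
\[
L=\Delta+\tanh y\,\partial_y+\cot\theta\,\partial_\theta,\qquad
a=\nabla\ln X_0,\qquad k=\frac{\nabla Y_0}{X_0}.
\]
By (\ref{smooth}), the quantities
\begin{equation}\label{bounded}
|\nabla u_0|,\qquad |k|,\qquad k\cdot a,\qquad
|a|^2-\frac{4}{\sin^2\theta}
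\end{equation}
are bounded uniformly in $\epsilon$. The errors in the vacuum equations
are
\[
\tau_1=L\ln X_0+|k|^2,\quad
\tau_2=\frac{LY_0-2a\cdot\nabla Y_0}{X_0},\quad
\tau_3=\Delta\kappa_0-Q(u_0,Y_0).
\]
On functions of $(x,\theta)$ we have $\partial_y=\tanh y\,\dx$ and
$\partial_y^2=\tanh^2y\,\dx^2+\sech^2y\,\dx$. Subtracting the Kerr
equations, we find
\begin{align*}
\tau_1&=-\sech^2y\,\big[\dx^2u_K+X_K^{-2}(\dx Y_K)^2\big],\\
\tau_2&=-\sech^2y\,X_K^{-1}\big[\dx^2Y_K-2\,\dx u_K\,\dx Y_K\big],\\
\tau_3&=\sech^2y\,\big[\dx\kappa_K-\dx^2\kappa_K+\dx u_K
-\tfrac14(\dx u_K)^2+\tfrac34X_K^{-2}(\dx Y_K)^2\big].
\end{align*}
Each factor multiplying $\sech^2y$ is $O(\xi)$, and
$\xi\leq\epsilon\cosh y$. Hence
\begin{equation}\label{tau}
|\tau_1|+|\tau_2|+|\tau_3|\leq C\epsilon\sech y.
\end{equation}

\subsection{Equations for the Corrections}

We look for a solution with
\[
u=u_0+v,\qquad Y=Y_0+X_0\eta,\qquad \kappa=\kappa_0+j.
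\]
The unknowns are the functions $b$, $V=(v,\eta)$ and $j$, all even in
$y$, and the number $\epsilon$. With
$[F]=\sup_\Pi|F|\cosh^{1/2}y$, we use the norms
\begin{align*}
\|b\|&=[b]+[b_y]+[b_\theta/\sin\theta],\qquad \|j\|=[j]+[\nabla j],\\
\|V\|&=[v]+[\nabla v]+[\nabla\eta]+[\eta/\sin\theta].
\end{align*}
We regard $b$, $v$ and $\zeta=e^{2i\phi}\eta$ as $C^1$ functions on
$\mathcal{C}$ with its product metric. Since
$|\nabla\zeta|^2=|\nabla\eta|^2+4\eta^2/\sin^2\theta$, the norm $\|V\|$
is equivalent to a weighted $C^1$ norm of $(v,\zeta)$.

The fluid is placed at the minimum of the lapse. Let
$K=\{|y|\leq\frac12,\ |\theta-\frac\pi2|\leq\frac12\}$, and suppose that
$\epsilon$ and the three norms are $O(m)$. In $C^1(K)$ we then have
\begin{equation}\label{psi}
\psi:=\delta-\ln2-\nu=\delta-\nu_*+O(m),\qquad
\nu_*=\ln\cosh y+\tfrac12\ln(1+\cos^2\theta).
\end{equation}
The function $\nu_*$ vanishes at the center of $K$, has positive
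derivative along the rays from it, and exceeds $1/10$ on $\partial K$.
For small $m$, the set $\Omega=\{\psi>0\}\cap K$ is therefore a disc in
the interior of $K$. It contains $\{\nu_*<\delta/2\}$, we have
$\psi<2\delta$ on it, and $\nabla\psi\neq0$ on $\partial\Omega$. We
define $\sigma$ and $P$ by (\ref{fluid}) in $\Omega$ and set them to
zero elsewhere. Then $P$ is Lipschitz and Eq.(\ref{euler}) holds.

Let $\ell=\nabla Y/X_0=k+\nabla\eta+\eta a$, so that
$[\ell-k]\leq C\|V\|$. Equations (\ref{eW})-(\ref{eq}) become
\begin{align}
\Delta(W-W_0)&=F_0,\label{l0}\\
Lv-2|k|^2v+2k\cdot(\nabla\eta+\eta a)&=F_1,\label{l1}\\
L\eta-(|a|^2+|k|^2)\eta-2k\cdot\nabla v&=F_2,\label{l2}\\
\Delta j&=F_3,\label{l3}
\end{align}
with $W-W_0=j=0$ on the axis. The right-hand sides are
\begin{align*}
F_0&=2Pe^{2\mu}W,\\
F_1&=-\tau_1-\nabla b\cdot(a+\nabla v)-(\sigma-2P)e^{2\mu}\\
&\quad-\big(e^{-2v}|\ell|^2-|k|^2+2|k|^2v-2k\cdot(\ell-k)\big),\\
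F_2&=-\tau_2-\tau_1\eta-\nabla b\cdot\ell+2\nabla v\cdot(\ell-k),\\
F_3&=-\tau_3+Q(u,Y)-Q(u_0,Y_0)+\nabla b\cdot\nabla u
+2\cot\theta\,b_\theta-Pe^{2\mu}.
\end{align*}
The last bracket in $F_1$ is of second order in $(v,\ell-k)$. As long
as the norms are at most one, (\ref{bounded}) and (\ref{tau}) give
\begin{align}
[F_0]&\leq Cm,\qquad
[F_1]+[F_2]\leq C\big(\epsilon+m+\|b\|+\|V\|^2\big),\nonumber\\
[F_3]&\leq C\big(\epsilon+m+\|b\|+\|V\|\big).\label{F}
\end{align}
The linear problems can be solved uniformly in the length of the
throat, as we show in Appendix \textbf{A}.

\begin{lemma}\label{lin}
Let $0<\epsilon\leq1$. Let the $F_i$ be measurable with $[F_i]<\infty$,
and let $F_0$ vanish outside $K$. Then Eqs.(\ref{l0})-(\ref{l3}) have
unique solutions of finite norm, and
\[
\|W/W_0-1\|\leq C[F_0],\quad \|V\|\leq C([F_1]+[F_2]),\quad
\|j\|\leq C[F_3],
\]
where the first norm is the one used for $b$. The constant $C$ does not
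depend on $\epsilon$. The solutions obey corresponding local $W^{2,p}$
bounds for every finite $p$.
\end{lemma}

\subsection{Fixed Point}

The value of $\epsilon$ is determined by Eq.(\ref{eE}), which we have
not yet imposed. In the next subsection this equation is reduced to the
single condition $I_1=2mI_2$, where
\begin{align}
I_1&=\iint_\Pi W\sech^2y\,\big(|\Phi_y|^2-4b_yq_y\big)\,dy\,d\theta,
\nonumber\\
I_2&=\iint_\Omega W\sech^2y\;s(\psi)\,e^{2\mu}\,dy\,d\theta.\label{I}
\end{align}
We estimate these integrals when $\epsilon$ and the norms are $O(m)$.
For small $m$ we have $d_1\leq I_2\leq d_2$, with positive constants
depending only on $\delta$ and $\Lambda$.

To estimate $I_1$, note that $|\partial_y\Phi_0|$ and
$|\partial_y(\kappa_0+u_0)|$ are $O(\xi)$, where
$\xi\leq\min(1,\epsilon\cosh y)$. Therefore
\[
e^b\big(|\Phi_y|^2-4b_yq_y\big)=|\partial_y\Phi_0|^2
+O\big(m\epsilon\cosh^{1/2}y+m^2\big).
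\]
After multiplication by $\sech y\sin\theta$, the error integrates to
$O(m^2)$. Put
$G(x)=\int_0^\pi|\partial_x\Phi_K|^2\sin\theta\,d\theta$. This function
is $O(r^{-2})$ and is not identically zero, so
$I_0=\int_0^\infty G\,dx$ is a finite positive number. Changing the
variable from $y$ to $x$ gives
\begin{equation}\label{I1}
I_1=2\epsilon\int_\epsilon^\infty\sqrt{1-\epsilon^2/x^2}\;G(x)\,dx
+O(m^2)=2I_0\epsilon+O(m^2).
\end{equation}

Let $\mathcal{B}$ be the set of states $(b,V,j,\epsilon)$ with
\begin{equation}\label{ball}
\frac{d_1m}{2I_0}\leq\epsilon\leq\frac{2d_2m}{I_0},\quad
\|b\|\leq C_1m,\quad\|V\|\leq C_2m,\quad\|j\|\leq C_3m.
\end{equation}
We give it the topology of $C^1$ convergence on compact sets. It is
then a closed convex subset of a Fr\'echet space. For a state in
$\mathcal{B}$, we compute the $F_i$ and solve
Eqs.(\ref{l0})-(\ref{l3}) by Lemma \ref{lin}. This gives new functions
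$\tilde b=\ln(\tilde W/W_0)$, $\tilde V$ and $\tilde j$, which are even
in $y$ by uniqueness. We also set
\[
\tilde\epsilon=\epsilon+\frac{2mI_2-I_1}{2I_0}
=\frac{mI_2}{I_0}+O(m^2).
\]
The estimates (\ref{F}) are triangular at first order in $m$. We can
thus choose $C_1$, then $C_2$, then $C_3$, and finally $m_0$, so that
the new state lies in $\mathcal{B}$ for all $m\leq m_0$.

The image of this map is relatively compact, by the local $W^{2,p}$
bounds with $p>3$. To check continuity, take a convergent sequence of
states. The curve $\partial\Omega$ of the limit has measure zero, so
the $F_i$ converge almost everywhere, with uniformly bounded norms. The
coefficients of the linear problems converge as well. Every
subsequential limit of the solutions solves the limiting linear
problem, so by uniqueness the whole sequence converges. The integrals
(\ref{I}) converge by dominated convergence.

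The Schauder-Tychonoff theorem now gives a fixed point. It solves
Eqs.(\ref{eW})-(\ref{eq}) and satisfies
\begin{equation}\label{balance}
I_1=2mI_2.
\end{equation}
Appendix \textbf{B} establishes the following regularity. Away from
$\partial\Omega$, the functions $b,v,\zeta,\omega$ are smooth on
$\mathcal{C}$, and $j$ is smooth up to the edges of $\Pi$. All
derivatives of $b,v,\zeta,j$ are $O(e^{-|y|/2})$ at the ends. Across
$\partial\Omega$ all metric functions are $C^{1,1}$.

\subsection{The Remaining Field Equation}

\begin{lemma}
At the fixed point, $E=0$.
\end{lemma}

\begin{proof}
Let $\mathcal{H}=[(\partial X)^2+(\partial Y)^2]/X^2$. Equations
(\ref{eX}) and (\ref{eY}) give
\[
\bar\partial(W\mathcal{H})=-\tfrac14|\nabla\Phi|^2\partial W
-\tfrac12W(\sigma-2P)e^{2\mu}\partial\ln X.
\]
Using Eq.(\ref{eq}) and then Eq.(\ref{eW}), we obtain
\begin{align*}
\bar\partial E&=\tfrac14\partial\Delta W-\tfrac12\partial q\,\Delta W
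+\tfrac12(\sigma-P)e^{2\mu}\partial W
-\tfrac14W(\sigma-2P)e^{2\mu}\partial\ln X\\
&=\tfrac12We^{2\mu}(\partial P+\sigma\partial\nu)=0.
\end{align*}
The computation holds in the sense of distributions, because the
functions are in $W^{2,p}$ and $P$ is Lipschitz. Hence $E$ is a
holomorphic function of $y+i\theta$.

With $Z=\mu+\nu=\ln\cosh y+b+\kappa$, we can write
\begin{equation}\label{E2}
E=\partial^2W-2\,\partial Z\,\partial W+2W(\partial\nu)^2
+\tfrac12WX^{-2}(\partial Y)^2.
\end{equation}
This expression is continuous up to the axis. There
$W=W_{\theta\theta}=0$ and $Z=\ln|W_\theta|$, which gives
\begin{equation}\label{Eaxis}
E=\tfrac12\kappa_\theta W_\theta\qquad(\theta=0,\pi).
\end{equation}
In particular $E$ is real on both edges. By reflection it extends to an
entire function of period $2\pi i$.

For fixed $m$ and $|y|\to\infty$, the quantities $\nabla\nu$,
$\nabla Y/X$ and $\nabla(Z-\ln\cosh y)$ are $O(e^{-|y|/2})$. Moreover
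$W-W_0$ decays with its derivatives, and
$\partial^2W_0-\tanh y\,\partial W_0=\frac12\sech y\sin\theta$. So
(\ref{E2}) gives $E=O(e^{|y|/2})$. All non-constant terms in the
Laurent series of $E$ in $e^{y+i\theta}$ must then vanish, and $E$ is a
real constant $E_0$.

To find this constant, we start from
\[
4\,\mathrm{Re}\,E=W_{yy}-W_{\theta\theta}-2(q_yW_y-q_\theta W_\theta)
+\tfrac12W\big(|\Phi_y|^2-|\Phi_\theta|^2\big).
\]
Adding $2W$ times Eq.(\ref{eq}) and using Eq.(\ref{eW}), we get
\begin{equation}\label{id}
4E_0=2(Wq_\theta-W_\theta)_\theta+2W^2\Big(\frac{q_y}{W}\Big)_y
+W|\Phi_y|^2+2W\sigma e^{2\mu}.
\end{equation}
We multiply by $\sech^2y$ and integrate over $\Pi$. The first term
drops out, since $Wq_\theta-W_\theta=W(\kappa+u-b)_\theta$ vanishes on
the axis. In the second we use $W^2\sech^2y=e^{2b}\sin^2\theta$ and
integrate by parts in $y$. There is no boundary term, because $q_y$ is
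bounded. The result is $8\pi E_0=I_1-2mI_2$, which vanishes by
(\ref{balance}).
\end{proof}

Equation (\ref{Eaxis}) now shows that $\kappa_\theta=0$ on the axis.
The even extension of $\kappa$ across the axis therefore solves
Eq.(\ref{ek}), whose right-hand side is smooth and even there. So
$\kappa$ is smooth and even. It also vanishes on the axis, and thus
$e^{2\kappa}d\theta^2+\sin^2\theta\,d\phi^2$ is smooth at the poles.
This proves (i) and (ii).

\section{Wormhole Solutions}

We now read off the geometry of the solution and then realize the
effective fluid by ordinary matter.

\subsection{Throat and Asymptotic Regions}

\subsubsection*{Flaring-out condition}

The sphere of constant $y$ has area
$A(y)=2\pi\int_0^\pi e^q\,d\theta$. The sphere $y=0$ is minimal, since
$q$ is even in $y$. On it $e^q=2\sin\theta\,(1+O(m))$, so
$A(0)=8\pi(1+O(m))$. At $y=0$, Eq.(\ref{id}) reads
\[
(Wq_\theta-W_\theta)_\theta+Wq_{yy}+W\sigma e^{2\mu}=0.
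\]
Multiplying by $e^q/W$ and integrating by parts, we find
\begin{equation}
A''(0)=2\pi\int_0^\pi e^q\Big[\big((q-\ln W)_\theta\big)^2
-\sigma e^{2\mu}\Big]d\theta>0.
\end{equation}
This proves (iii).

\subsubsection*{Asymptotic flatness}

The lapse tends to $1/\epsilon$ at both ends. We rescale $t$ so that it
tends to one, which multiplies $e^\nu$, $W$ and $\omega$ by $\epsilon$.
We also choose $\omega=0$ on $y=0$, which is possible because $Y_y=0$
there. By symmetry it is enough to consider $y\to+\infty$. In the decay
estimates that follow, $m$ is fixed.

In the end, $W$ is harmonic and equals $x\sin\theta+O(1/x)$. So
$\varrho=W$ and its harmonic conjugate $z$ are Weyl coordinates for
large $R=\sqrt{\varrho^2+z^2}$, and
\[
ds^2=-e^{2\nu}dt^2+e^{-2\nu}\big[e^{2\gamma}(d\varrho^2+dz^2)
+\varrho^2(d\phi-\omega\,dt)^2\big],
\]
with $\gamma=0$ on the axis. Let $\mathrm{D}$ be the gradient in
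$(\varrho,z)$, and let
$\Delta_n=\partial_\varrho^2+(n-2)\varrho^{-1}\partial_\varrho
+\partial_z^2$ be the axisymmetric Laplacian of $\mathbb{R}^n$. The
vacuum equations give
\begin{gather*}
\Delta_3\nu=\tfrac12\varrho^2e^{-4\nu}|\mathrm{D}\omega|^2,\qquad
\Delta_5\omega=4\,\mathrm{D}\nu\cdot\mathrm{D}\omega,\\
|\mathrm{D}\gamma|\leq C\varrho\big(|\mathrm{D}\nu|^2
+\varrho^2|\mathrm{D}\omega|^2\big).
\end{gather*}
The decay of the corrections and Eq.(\ref{twist}) show that
$\nu=O(R^{-1/2})$ and $\omega-\omega_\infty=O(R^{-3/2})$ for some
constant $\omega_\infty$. Each derivative gains a factor $R^{-1}$.
Inserting these bounds in the right-hand sides and solving the two
Poisson equations gives $\omega-\omega_\infty=O(R^{-2})$ and
$\nu=O(R^{-1})$. Two more rounds give
\begin{equation}
\nu=-\frac MR+O(R^{-2}),\quad
\omega=\omega_\infty-\frac{2J}{R^3}+O(R^{-7/2}),\quad
\gamma=O(R^{-2}).
\end{equation}
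The end is thus asymptotically flat in the angle
$\phi-\omega_\infty t$, with mass $M$. By (\ref{twist}),
\[
8J=\int_0^\pi\frac{X^2\omega_y}{W}\,d\theta=Y(y,\pi)-Y(y,0)=8,
\]
so $J=1$.

To evaluate $M$, we combine Eqs.(\ref{twist})-(\ref{eX}) into
\[
\dv(W\nabla\nu)=\tfrac12(\omega_yY_\theta-\omega_\theta Y_y)
+W\big(\tfrac12\sigma+P\big)e^{2\mu}.
\]
We integrate over $y>0$, noting that $W=O(\epsilon)$ on $\Omega$ after
the rescaling. This gives the Smarr relation
$M=2\omega_\infty+O(m^2)$. On the equator,
\[
\frac{\partial_\theta Y_K}{X_K^2}=-\frac{d}{dr}\,\frac{2}{r^3+r+2}.
\]
Integrating (\ref{twist}) along the equator and using (\ref{ball}), we
obtain
\[
\omega_\infty=\int_\epsilon^\infty
\frac{\partial_\theta Y_K}{X_K^2}\,\frac{dx}{\sqrt{1-\epsilon^2/x^2}}
+O(m)=\frac12+O(m).
\]
Hence $M=1+O(m)$, which proves (iv). The two ends rotate relative to
each other with angular velocity $2\omega_\infty$, as they do for the
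scalar WHs of \cite{KlK}.

\subsubsection*{Traversability}

For fixed $m$, the functions $\nu$ and $\omega$ are bounded and $\mu$
is bounded below. The gradient of $t$ is timelike, and along a causal
curve $|dy/dt|\leq e^{\nu-\mu}$ is bounded. The slices of constant $t$
are therefore Cauchy surfaces.

A causal geodesic with energy $\mathcal{E}$ and angular momentum
$\mathcal{L}$ has
$\dot t=e^{-2\nu}(\mathcal{E}-\omega\mathcal{L})$, which is bounded. On
a finite affine interval, the geodesic and its velocity thus remain in
a compact set. It follows that the geodesic is complete.

Finally, the curves with constant $\theta$, $d\phi=\omega\,dt$ and
$dy=\pm\frac12e^{\nu-\mu}dt$ are timelike. They pass through every
point and run from one end to the other. This proves (v) and completes
the proof of Theorem \ref{exist}.

\begin{corollary}\label{cor}
Consider $f=\mathcal{R}+h(\mathcal{T}^2)$ and a smooth EoS $p(\rho)$.
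Suppose that the functions (\ref{eff}) satisfy, at some density
$\rho_s>0$,
\begin{equation}\label{crit}
P(\rho_s)=0,\qquad P'(\rho_s)\neq0,\qquad\sigma_s:=\sigma(\rho_s)<0.
\end{equation}
Then for every sufficiently small $J>0$ this fluid supports a WH with
angular momentum $J$ and surface density $\rho_s$. The WH is a rescaled
solution of Theorem \ref{exist} with $m=J|\sigma_s|$.
\end{corollary}

\begin{proof}
Solve $d\rho/d\psi=\sigma(\rho)/P'(\rho)$ with $\rho(0)=\rho_s$ on a
short interval $[0,2\delta]$, and put $s=\sigma/\sigma_s$. Then $s>0$
and $P=\sigma_s\int_0^\psi s$. Apply Theorem \ref{exist} and multiply
the metric by $J$. This divides the effective density and pressure by
$J$, so (\ref{fluid}) becomes the effective fluid of $\rho(\psi)$. In
the vacuum region both sides of Eq.(\ref{EE}) vanish, since $h(0)=0$.
\end{proof}

The density jumps to zero at the surface, as it does for a self-bound
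star. The metric is $C^{1,1}$, so the induced metric and the extrinsic
curvature are continuous there. These are the junction conditions of
the theory \cite{RGL}, and no thin shell is present.

\subsection{Dust Case}

For $p=0$ the quadratic model gives $P=\chi\rho^2/2$, so (\ref{crit})
fails. Theorem \ref{main}(b) below shows that stationary dust bodies
cannot violate the effective NEC in this model. One more term is enough
to change this. Take
\begin{equation}\label{quartic}
f=\mathcal{R}+\alpha\mathcal{T}^2-\beta(\mathcal{T}^2)^2,\qquad
\alpha^3>\beta>0.
\end{equation}
Then
\[
P=\tfrac12(\alpha\rho^2-\beta\rho^4),\qquad
\sigma=\rho+\alpha\rho^2-2\beta\rho^4.
\]
At $\rho_s=\sqrt{\alpha/\beta}$ we have $\alpha\rho_s>1$, and
\[
P=0,\qquad P'=-\alpha\rho_s,\qquad\sigma_s=\rho_s(1-\alpha\rho_s)<0.
\]
By Corollary \ref{cor}, a torus of dust of positive density supports an
asymptotically flat WH in the model (\ref{quartic}).

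\subsection{Non-Dust Case}

We now take $h=\chi\mathcal{T}^2$ and $p=w\rho$ with $0\leq w\leq1$. By
a \emph{stationary body} we mean a connected fluid region with a
non-empty regular boundary that adjoins vacuum without a thin shell, so
that $P=0$ there. We require that $\rho\geq0$ and $\mathcal{U}$ are
$C^1$ up to the boundary and that
$\mathcal{U}^\mu\partial_\mu\rho=0$. No spatial symmetry is assumed.

\begin{theorem}\label{main}
There is an absolute constant $m_0>0$ for which the following holds in
the model $f=\mathcal{R}+\chi\mathcal{T}^2$.
\begin{enumerate}
\item[(a)] Let $\chi<0$ and $1/3<w\leq1$. Suppose that $J>0$ and
\begin{equation}\label{size}
m:=\frac{2w(1+w)^2(3w-1)}{(1+3w^2)^2}\,\frac{J}{|\chi|}\leq m_0.
\end{equation}
Then there is a traversable WH whose only source is a torus of perfect
fluid with $p=w\rho$ and $\rho>0$. The matter obeys all four energy
conditions. The two ends are vacuum and asymptotically flat, with
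angular momentum of magnitude $J$ and mass $\sqrt J(1+O(m))$. The throat
flares out and has area $8\pi J(1+O(m))$. Properties (ii) and (v) of
Theorem \ref{exist} hold.
\item[(b)] If $\chi\geq0$ or $0\leq w\leq1/3$, every stationary body
satisfies the effective NEC.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\chi\geq0$, Eq.(\ref{eff}) gives $\sigma\geq0$ at once. Let
$\chi<0$, measure densities in units of $1/|\chi|$, and put
$B=1+3w^2$. Then
\begin{gather*}
\sigma=(1+w)\rho\big[1-(1+3w)\rho\big],\qquad
P=w\rho-\tfrac12B\rho^2,\\
\rho^{eff}=\rho-\tfrac12(B+8w)\rho^2.
\end{gather*}
The effective pressure vanishes at $\rho=0$ and at $\rho_s=2w/B$, where
\begin{equation}\label{ss}
P'(\rho_s)=-w,\qquad\sigma_s=-\frac{2w(1+w)^2(3w-1)}{B^2}.
\end{equation}

(a) For $w>1/3$, the conditions (\ref{crit}) hold and $m=J|\sigma_s|$.
It remains to show that $m_0$ can be chosen independently of $w$. The
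effective squared sound speed is
\[
u_s^2=\frac{dp^{eff}}{d\rho^{eff}}=\frac{B\rho-w}{(B+8w)\rho-1}.
\]
On our interval, $1/4\leq w/B\leq1/(2\sqrt3)$. At $\rho_s$ we thus have
$u_s^{-2}=2-1/w+16w/B\in(3,6)$, and the denominator above is positive
for all $\rho\geq\rho_s$. The derivative of $u_s^2$ has the sign of
$w(B+8w)-B=(3w-1)(1+w)^2>0$. Its limit for large $\rho$ is
$B/(B+8w)\leq1/3$. Hence
\begin{equation}\label{sound}
\tfrac16<u_s^2<\tfrac13\qquad\text{for }\rho\geq\rho_s.
\end{equation}
For $\rho\geq\rho_s$ both $\sigma$ and $P'$ are negative, so
$\rho(\psi)$ increases. Since $dP/d\psi=\sigma$, we get
$s'/s=1+u_s^{-2}\in(4,7)$. Therefore $s$ is defined and increasing on
$[0,1/8]$, with $1\leq s\leq e^{7/8}<3$. Theorem \ref{exist} applies
with $\delta=1/16$ and $\Lambda=3$ for every $w$.

(b) Let $w\leq1/3$ and $\rho_c=1/(1+3w)$. Then $\sigma\geq0$ precisely
when $\rho\leq\rho_c$. On the boundary of the body, $\rho$ equals $0$ or
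$\rho_s$, and $\rho_s\leq\rho_c$ by (\ref{ss}). The divergence of
Eq.(\ref{EE}), together with $\mathcal{U}^\mu\partial_\mu\rho=0$, gives
\[
P'(\rho)\,\partial_\mu\rho=-\sigma(\rho)\,
\mathcal{U}^\lambda\mathcal{U}_{\mu;\lambda}.
\]
Here $\sigma(\rho_c)=0$ and $P'(\rho_c)=(w-1)/(1+3w)\neq0$. Near any
point where $\rho=\rho_c$, the gradient of $\rho$ is thus bounded by a
multiple of $|\rho-\rho_c|$. By Gronwall's inequality, the set of such
points is open in the closed body. It is also closed. So either
$\rho\equiv\rho_c$, or $\rho<\rho_c$ throughout. In both cases
$\sigma\geq0$.
\end{proof}

Part (b) says that, outside the range of part (a), the effective source
satisfies the energy hypothesis of topological censorship \cite{FSW},
which is the standard obstruction to traversable WHs. Within the range,
the coefficient in (\ref{size}) tends to zero as $w\to1/3$. Thus, for
any $\chi<0$ and any $J>0$, a WH exists for all $w$ slightly above the
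radiation value.

\section{Stability Analysis}

We apply the two criteria that were used in \cite{GS}. For our
solutions they can be checked analytically throughout the fluid.

\subsection{Causality Condition}

This criterion asks that $0\leq u_s^2<1$ \cite{Abr}. For the WHs of
Theorem \ref{main} it follows from (\ref{sound}). The physical fluid is
causal too, since $dp/d\rho=w\leq1$. For dust in the model
(\ref{quartic}), the surface value is
\[
u_s^2=\frac{\alpha\rho_s}{5\alpha\rho_s-1}\in\Big(\frac15,\frac14\Big).
\]
By continuity the condition holds in the whole torus if $\delta$ is
chosen small enough.

\subsection{Adiabatic Index}

The second criterion is $\Gamma^{eff}>4/3$ \cite{HH}. By
Eq.(\ref{fluid}),
\begin{equation}
\Gamma^{eff}=\frac{\rho^{eff}+p^{eff}}{p^{eff}}\,u_s^2
=\frac{s(\psi)\,u_s^2}{\int_0^\psi s}.
\end{equation}
In the non-dust case $s$ is increasing and $0<\psi<1/8$. Hence
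\[
\Gamma^{eff}\geq\frac{u_s^2}{\psi}>\frac86=\frac43.
\]
In the dust case $\Gamma^{eff}\to\infty$ as $\psi\to0$, so the bound
again holds for small $\delta$.

These criteria are local conditions on the EoS, and they do not prove
dynamical stability. The effective inertia $\sigma$ is negative in the
torus, so sound waves carry negative effective energy. Their coupling
to gravitational radiation could produce growing modes, and we leave
this question open.

\section{Final Remarks}

We have asked whether an ordinary perfect fluid can support an isolated
traversable WH in $f(\mathcal{R},\mathcal{T}^2)$ theory. For models of
the form $\mathcal{R}+h(\mathcal{T}^2)$, the answer is negative in
static spherical symmetry \cite{BBS}. We have shown that it becomes
positive with rotation. Our findings are as follows.
\begin{itemize}
\item
In the model $\mathcal{R}+\chi\mathcal{T}^2$ with $\chi<0$, every fluid
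$p=w\rho$ with $1/3<w\leq1$ supports WHs with two asymptotically flat
vacuum ends of positive mass. All the energy conditions hold for the
matter (Theorem \ref{main}(a)).
\item
For $\chi\geq0$ or $0\leq w\leq1/3$, stationary fluid bodies of any
shape obey the effective NEC (Theorem \ref{main}(b)).
\item
The same construction works for any $h$ and any EoS that satisfy
(\ref{crit}). This includes dust in the model (\ref{quartic}).
\item
The WHs have bounded curvature and contain no horizons, thin shells or
closed causal curves. They meet the causality condition and the bound
on the adiabatic index.
\item
Theorem \ref{exist} is also a result in GR. It shows that the no-go
theorem of \cite{BBS} does not extend to rotating spacetimes. The
volume integral of $|\sigma|$, divided by the mass, is $O(m)$ and can
be made arbitrarily small.
\end{itemize}

In comparison with \cite{GS}, we have kept the quadratic model and the
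fluid, and have gained two flat ends, bounded matter and the energy
conditions. In comparison with \cite{RGL}, the matter is isotropic and
has a prescribed linear EoS. The solutions are not given in closed
form, and we have not computed the constant $m_0$. Their behavior under
time-dependent perturbations is the main remaining problem.

\section*{Appendix A}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

We prove Lemma \ref{lin}. The maximum principle for strong solutions
and the local $W^{2,p}$ estimates are used as in Chapter 9 of
\cite{GT}.

\emph{Equation (\ref{l3}).} The function
$\beta_0=\cosh^{-1/2}y\,\cos\big(\frac34(\theta-\frac\pi2)\big)$ is
comparable to $\cosh^{-1/2}y$ on $\Pi$ and satisfies
$\Delta\beta_0\leq-\frac5{16}\beta_0$. Solve the Dirichlet problem on
$|y|<T$ and compare with $\beta_0$. This gives $[j]\leq C[F_3]$,
uniformly in $T$. Local $W^{2,p}$ estimates up to the edges then bound
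$[\nabla j]$, and we let $T\to\infty$. Uniqueness follows from the
maximum principle.

\emph{Equation (\ref{l0}).} The same argument applies to $W-W_0$.
Outside $K$ this function is harmonic and extends as an odd function
across the axis. For $|y|\geq1$ it is a series in
$e^{-n|y|}\sin n\theta$ with $n\geq1$. Hence $W/W_0-1$ is smooth on
$\mathcal{C}$ outside $K$, its derivatives there are $O(e^{-2|y|})$ at
the ends, and its $\theta$ derivative has a factor $\sin\theta$. The
stated bound follows.

\emph{Equations (\ref{l1}) and (\ref{l2}).} Let
$\tilde L=\partial_y^2+\tanh y\,\partial_y+\Delta_{S^2}$ on
$\mathcal{C}$. Then
\[
\tilde Lv=Lv,\qquad
\tilde L\zeta=e^{2i\phi}\Big(L-\frac{4}{\sin^2\theta}\Big)\eta.
\]
By (\ref{bounded}), the two equations form a system for $(v,\zeta)$
that consists of $\tilde L$ and lower order terms. The coefficients of
these terms are bounded uniformly in $\epsilon$.

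Put $|V|^2=v^2+\eta^2$. The equations give
\begin{equation}\label{A1}
\tfrac12L|V|^2=vF_1+\eta F_2+|\nabla v+\eta k|^2+|\nabla\eta-vk|^2
+|vk-\eta a|^2.
\end{equation}
Also $|V|\,\nabla|V|=v(\nabla v+\eta k)+\eta(\nabla\eta-vk)$. So the
first two squares in (\ref{A1}) together dominate
$\big|\nabla|V|\big|^2$. We conclude that
\begin{equation}\label{A2}
\tilde L|V|\geq-|F_1|-|F_2|
\end{equation}
almost everywhere on the open subset of $\mathcal{C}$ where $V\neq0$.
On the other hand,
\[
\tilde L\cosh^{-1/2}y=-\big(\tfrac14\tanh^2y+\tfrac12\sech^2y\big)
\cosh^{-1/2}y\leq-\tfrac14\cosh^{-1/2}y.
\]
A $W^{2,p}$ solution on $|y|<T$ with zero boundary values therefore
satisfies
\begin{equation}\label{A3}
|V|\leq4([F_1]+[F_2])\cosh^{-1/2}y.
\end{equation}

The operator $\tilde L$ with Dirichlet conditions is invertible on
pairs $(v,e^{2i\phi}\eta)$ with $v$ and $\eta$ real and independent of
$\phi$. The lower order terms preserve this class and are a compact
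perturbation. Estimate (\ref{A3}) gives injectivity, so the Fredholm
alternative gives existence on $|y|<T$. Local $W^{2,p}$ estimates on
pieces of unit length turn (\ref{A3}) into the required bound for
$\|V\|$, uniformly in $T$ and $\epsilon$. We then let $T\to\infty$. A
decaying solution of the homogeneous system vanishes by (\ref{A2}).

\section*{Appendix B}

We establish the regularity of the fixed point. Away from the axis and
from $\partial\Omega$, Eqs.(\ref{eW})-(\ref{eq}) form a semilinear
elliptic system with smooth nonlinearities. Its $W^{2,p}$ solutions are
smooth.

Near the axis there is no matter, and $b$ is smooth by Appendix
\textbf{A}. The equations for $(v,\zeta)$ are
\begin{align*}
\tilde Lv&=-L\ln X_0-\nabla b\cdot(a+\nabla v)-e^{-2v}|\ell|^2,\\
\tilde L\zeta&=\Big(|a|^2-\frac4{\sin^2\theta}+|k|^2-\tau_1\Big)\zeta
-e^{2i\phi}\tau_2+e^{2i\phi}(2\nabla v-\nabla b)\cdot\ell.
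\end{align*}
Near $\theta=0$ use the coordinate $\varsigma=\tan(\theta/2)e^{i\phi}$.
Then $e^{i\phi}v_\theta$ is a smooth multiple of
$\partial v/\partial\bar\varsigma$, and
$e^{i\phi}(\eta_\theta+2\eta/\sin\theta)$ is a smooth multiple of
$\partial\zeta/\partial\varsigma$. Let $\ell_1$ and $\ell_2$ be the $y$
and $\theta$ components of $\ell$. By (\ref{smooth}), both
$e^{2i\phi}\ell_1$ and $e^{i\phi}\ell_2$ are affine expressions in
$\zeta$ and its first derivatives, with smooth coefficients. Now
\begin{align*}
|\ell|^2&=|e^{2i\phi}\ell_1|^2+|e^{i\phi}\ell_2|^2,\\
e^{2i\phi}\nabla v\cdot\ell&=v_y\,(e^{2i\phi}\ell_1)
+(e^{i\phi}v_\theta)(e^{i\phi}\ell_2),
\end{align*}
and the same formula holds with $b$ in place of $v$. The function
$e^{2i\phi}\tau_2$ is smooth, because $\tau_2$ contains a factor
$\sin^2\theta$. The right-hand sides are thus smooth functions of
position, of $(v,\zeta)$ and of their first derivatives. Schauder
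estimates show that $v$ and $\zeta$ are smooth. The pole $\theta=\pi$
is treated in the same way.

It follows that $\ell_1/\sin^2\theta$ and $\ell_2/\sin\theta$ are smooth
on $\mathcal{C}$ near the axis. By (\ref{twist}), so is $\omega$. The
function $F_3$ is smooth and even there, so $j$ is smooth up to the
edges of $\Pi$.

For $|y|\geq1$, all derivatives of the coefficients are bounded. The
functions $\tau_i$ and $b$ are $O(\sech y)$ together with their
derivatives, and every other term in the equations for $(v,\zeta)$
vanishes when $V=0$. Schauder estimates on pieces of unit length then
show that all derivatives of $v$ and $\zeta$, and hence of $j$, are
$O(e^{-|y|/2})$.

It remains to consider the surface of the fluid. Since
$\psi\in W^{2,p}$ and $\nabla\psi\neq0$ there, the curve
$\partial\Omega$ is of class $C^{1,\alpha}$ with $0<\alpha<1$. Near it,
the flat Laplacians of $W$, $\ln X$, $Y$ and $q$ have the form
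$g_1+g_2\mathbf{1}_\Omega$ with $g_1,g_2\in C^\alpha$. We use the
following consequence of the Main Lemma of \cite{MOV}. If $\Omega$ is a
bounded plane domain of class $C^{1,\alpha}$ and $g\in C^\alpha$, the
logarithmic potential of $g\mathbf{1}_\Omega$ has second derivatives
that are $C^\alpha$ up to the boundary on each side. The four functions
are therefore $C^{1,1}$, and by (\ref{twist}) so is $\omega$.

\begin{thebibliography}{99}

\bibitem{KK} Katirci, N. and Kavuk, M.: Eur. Phys. J. Plus
\textbf{129}(2014)163.

\bibitem{RS} Roshan, M. and Shojai, F.: Phys. Rev. D
\textbf{94}(2016)044002.

\bibitem{BB} Board, C.V.R. and Barrow, J.D.: Phys. Rev. D
\textbf{96}(2017)123517.

\bibitem{Ak} Akarsu, O. et al.: Phys. Rev. D \textbf{109}(2024)104055.

\bibitem{MT} Morris, M.S. and Thorne, K.S.: Am. J. Phys.
\textbf{56}(1988)395.

\bibitem{FSW} Friedman, J.L., Schleich, K. and Witt, D.M.: Phys. Rev.
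Lett. \textbf{71}(1993)1486.

\bibitem{VKD} Visser, M., Kar, S. and Dadhich, N.: Phys. Rev. Lett.
\textbf{90}(2003)201102.

\bibitem{BBS} Bronnikov, K.A., Baleevskikh, K.A. and Skvortsova, M.V.:
Phys. Rev. D \textbf{96}(2017)124039, arXiv:1708.02324.

\bibitem{SG} Sharif, M. and Gul, M.Z.: arXiv:2105.04416.

\bibitem{GS} Gul, M.Z. and Sharif, M.: \emph{Traversable Wormhole
Solutions admitting Noether Symmetry in
$f(\mathcal{R},\mathcal{T}^2)$ Theory}, arXiv:2304.13079.

\bibitem{RGL} Rosa, J.L., Ganiyeva, N. and Lobo, F.S.N.:
arXiv:2309.08768; Ganiyeva, N., Rosa, J.L. and Lobo, F.S.N.:
arXiv:2502.19323.

\bibitem{Teo} Teo, E.: Phys. Rev. D \textbf{58}(1998)024014.

\bibitem{BDS} Batic, D., Dutykh, D. and Sukaiti, M.E.:
arXiv:2602.21906; Sukaiti, M., Batic, D. and Dutykh, D.:
arXiv:2609.22823.

\bibitem{KlK} Kleihaus, B. and Kunz, J.: Phys. Rev. D
\textbf{90}(2014)121503, arXiv:1409.1503.

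\bibitem{Vol} Volkov, M.S.: arXiv:2605.27600.

\bibitem{BH} Bardeen, J.M. and Horowitz, G.T.: Phys. Rev. D
\textbf{60}(1999)104030.

\bibitem{MMP} Maldacena, J., Milekhin, A. and Popov, F.:
arXiv:1807.04726.

\bibitem{Car} Carter, B.; Bardeen, J.M.: lectures in \emph{Black
Holes}, edited by DeWitt, C. and DeWitt, B.S. (Gordon and Breach, New
York, 1973).

\bibitem{Wei} Weinstein, G.: Commun. Pure Appl. Math.
\textbf{43}(1990)903.

\bibitem{CS} Chodosh, O. and Shlapentokh-Rothman, Y.: Commun. Math.
Phys. \textbf{356}(2017)1155; Jabiri, F.E.: arXiv:2202.10245.

\bibitem{AKR} Andr\'easson, H., Kunze, M. and Rein, G.:
arXiv:1212.5028; Makino, T.: arXiv:1705.07392.

\bibitem{Dain} Dain, S.: arXiv:gr-qc/0508061, Appendix A.

\bibitem{Abr} Abreu, H., Hern\'andez, H. and N\'u\~nez, L.A.: Class.
Quantum Grav. \textbf{24}(2007)4631.

\bibitem{HH} Heintzmann, H. and Hillebrandt, W.: Astron. Astrophys.
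\textbf{38}(1975)51.

\bibitem{GT} Gilbarg, D. and Trudinger, N.S.: \emph{Elliptic Partial
Differential Equations of Second Order} (Springer, Berlin, 2001).

\bibitem{MOV} Mateu, J., Orobitg, J. and Verdera, J.: J. Math. Pures
Appl. \textbf{91}(2009)402.

\end{thebibliography}
\end{document}
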